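# Semilattices of Mal'cev blocks form a variety: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Đapić, Marković, McKenzie and Prokić proved that semilattices of Mal'cev blocks (SMB algebras) form a finitely based variety with a Taylor term, and noted that they knew no finite base. We give six identities and check by substitution that they define the class. The proof uses only the definitions. We also show that five of the identities form an independent base, and that the method reproves a theorem of Penza and Romanowska on Mal'tsev products.

## 1. Introduction

We consider algebras $\mathbf A=(A;\wedge,d)$ of any cardinality, with $\wedge$ binary and $d$ ternary. We write $xy$ for $x\wedge y$. This multiplication is not assumed associative or commutative.

**Definition** ([1, Definition 11], where this form is credited to Bulatov). An idempotent algebra $\mathbf A$ is an *SMB algebra over* a congruence $\rho$ if

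* $(A/\rho;\wedge)$ is a semilattice, and
* whenever $a\mathrel\rho b$, we have $ab=b$ and $d(b,a,a)=b=d(a,a,b)$.

Let $\mathcal S$ be the class of algebras that are SMB algebras over some congruence.

The main theorem of [1] is that **$\mathcal S$ is a variety, is finitely based, and has a Taylor term** (Theorem 15, Corollary 16 and Proposition 17 there).

### Previous proofs

I know of three routes to the fact that $\mathcal S$ is a variety.

1. **The original proof** [1] first axiomatizes $\mathcal S$ by finitely many quasi-identities. It then proves closure under homomorphic images, by induction along chains in a join of two congruences. The compactness theorem shows that a finite equational base exists, and the authors remark that they do not know one. The 2026 sequel [2] quotes the variety theorem from [1].

2. **Penza and Romanowska** [4, Theorem 3.3] give a sufficient condition for a Mal'tsev product to be a variety. It applies to $\mathcal S$ (see Section 4). They use free algebras to obtain an infinite base for the variety generated by the product, and then analyse the replica congruence of an arbitrary member of that variety.

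3. **Bergman, Penza and Romanowska** [3, Lemma 4.4 and Proposition 4.6] provide the shortest of the three routes. Their theorem requires every operation to become a meet in the quotient, but their argument also works for $\mathcal S$. For any congruence $\theta$, a one-line calculation gives $\rho\circ\theta\circ\rho\subseteq\theta\circ\rho\circ\theta$. Hence $\theta\vee\rho=\theta\circ\rho\circ\theta$, and the defining conditions pass to $\mathbf A/\theta$ with the congruence $(\theta\vee\rho)/\theta$. One then adds closure under subalgebras and products and applies Birkhoff's theorem.

On each route, the full theorem takes three steps: a finite first-order axiomatization, closure under homomorphic images, and compactness. None of the three exhibits a finite equational base.

### What is new

Our proof consists of the first step alone. We write the axioms as identities from the start, so the other two steps disappear. The proof uses no joins of congruences, isomorphism theorems, free algebras or induction, and neither Birkhoff's theorem nor compactness. It also supplies the explicit finite base missing from [1]. To my knowledge no such base has appeared before.

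Some ingredients are borrowed. The relation $\sim$ below is used in [1] and is classical in the theory of Płonka sums (see [3, Section 2]). The device of rewriting an element as a product with another element of its block occurs in [1, 3, 4]. The Taylor term is the one in [1]. Identities (5) and (6) occur in the base for the subvariety of *regular* SMB algebras [1, Proposition 23]. That base is also verified by showing that $\sim$ is a congruence, but the verification depends on identities such as $(xy)y\approx xy$, which fail in $\mathcal S$.

## 2. The theorem and its proof

In any algebra $(A;\wedge,d)$, define
$$a\sim b\quad\Longleftrightarrow\quad ab=b\ \text{ and }\ ba=a .$$
For terms $s$ and $t$, the law $s\sim t$ is therefore just the pair of identities $st\approx t$ and $ts\approx s$.

The idea is that in an SMB algebra the related pairs are exactly the pairs $(yx,xy)$. So we can remove a hypothesis "$x\sim y$" from an axiom by writing $yx$ and $xy$ in place of $x$ and $y$. This does not handle transitivity, whose two hypotheses share a variable. But transitivity becomes an instance of associativity when the latter is written as in (2).

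**Theorem 1.** *An algebra $(A;\wedge,d)$ belongs to $\mathcal S$ if and only if it satisfies*

$$xx\approx x, \tag{1}$$
$$(xy)z\sim(zy)x, \tag{2}$$
$$(x_1y_1)(x_2y_2)\sim(y_1x_1)(y_2x_2), \tag{3}$$
$$d(x_1y_1,\,x_2y_2,\,x_3y_3)\sim d(y_1x_1,\,y_2x_2,\,y_3x_3), \tag{4}$$
$$d(xy,\,yx,\,yx)\approx xy, \tag{5}$$
$$d(yx,\,yx,\,xy)\approx xy. \tag{6}$$

*Hence $\mathcal S$ is a finitely based variety. Moreover, it has a Taylor term.*

In each of (2)–(4), the two identities differ only by a renaming of variables, so this is a base of six identities.

**Proof.** Let $\mathbf A$ be an SMB algebra over $\rho$. By definition, (1) holds and $\rho\subseteq{\sim}$. Since the quotient is a semilattice, $(ab)c\mathrel\rho(cb)a$ and $ab\mathrel\rho ba$ for all $a,b,c$. The first relation gives (2). The second gives (3) and (4) because $\rho$ is a congruence, and gives (5) and (6) by the condition on blocks.

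Conversely, let $\mathbf A$ satisfy (1)–(6). We show that it is an SMB algebra over $\sim$.

*Equivalence.* The relation $\sim$ is symmetric by definition and reflexive by (1). If $a\sim b$ and $b\sim c$, then (2) gives
$$c=bc=(ab)c\ \sim\ (cb)a=ba=a .$$

*Compatibility.* If $a_i\sim b_i$, then $a_ib_i=b_i$ and $b_ia_i=a_i$. So (3) and (4) read
$$b_1b_2\sim a_1a_2\qquad\text{and}\qquad d(b_1,b_2,b_3)\sim d(a_1,a_2,a_3).$$

*Blocks.* If $a\sim b$, then $ab=b$, and (5) and (6) read $d(b,a,a)=b=d(a,a,b)$. The case $a=b$, together with (1), shows that $\mathbf A$ is idempotent.

*Quotient.* Putting $x_1=x_2=x$ and $y_1=y_2=y$ in (3) and using (1), we get $xy\sim yx$. So multiplication on $A/{\sim}$ is idempotent and commutative. By (2), it satisfies $(xy)z=(zy)x=x(yz)$.

Thus (1)–(6) define $\mathcal S$.

Finally, the term $t=d(x_1x_2,\,x_3x_4,\,x_5x_6)$ is idempotent and satisfies
$$t(x,y,x,y,x,y)\approx t(x,y,y,x,y,x)\approx t(y,x,y,x,x,y),$$
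since all three equal $xy$ by idempotence, (5) and (6). In each of the six positions, the first tuple differs from one of the other two. So $t$ is a Taylor term. ∎

This completes the proof of the main theorem. The remaining sections are supplements.

## 3. An independent base

Identity (3) keeps the proof above short, but it can be dropped.

**Proposition 2.** *The five identities (1), (2), (4), (5), (6) form a base of $\mathcal S$, and none of them follows from the other four.*

**Proof.** Assume these five identities. As before, (1) and (2) make $\sim$ an equivalence relation. By (1) and (5), $d$ is idempotent, so identifying variables in (4) gives $xy\sim yx$. To derive (3), it is therefore enough to show that $a\sim b$ implies $ac\sim bc$. We use two observations.

**(A)** *If $a\sim b$, then $(ca)b\sim ca$.* Indeed, $(ca)b\sim(ba)c=ac\sim ca$.

**(B)** *If $p\sim q$ and $qb\sim q$, then $pb\sim p$.* Put $r=pb$. Since $qb\sim p$, we have
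$$qr\sim rq=(pb)q\sim(qb)p=p.$$
Applying (A) to the pairs $p\sim qr$ and $r\sim bp$ now gives
$$pb\sim bp\sim(bp)(qr)\sim(qr)(bp)\sim qr\sim p .$$

Now let $a\sim b$. By (A), and by (B) with $p=ac$ and $q=ca$, we have $(ac)b\sim ac$. Symmetrically, $(bc)a\sim bc$. Since $(ac)b\sim(bc)a$ by (2), we conclude that $ac\sim bc$.

For independence, each algebra below fails the indicated identity and satisfies the other four.

* **(1).** Take $\{0,1\}$ with both operations constantly $0$.
* **(2).** Take $\mathbb Z_3$ with $xy=-x-y$ and $d(x,y,z)=x$. Multiplication is idempotent and commutative, so $\sim$ is equality and (4)–(6) hold. But $(xy)z=x+y-z$ is not symmetric in $x$ and $z$.
* **(4).** Take $\{0,1,2\}$. On $\{0,1\}$ let $xy=y$ and $d(x,y,z)=x+y+z \bmod 2$. Let $d(0,0,2)=0$, and let all remaining values of both operations be $2$. The $\sim$-classes are $\{0,1\}$ and $\{2\}$, and (1), (2), (5), (6) hold. But $d(0,0,2)\not\sim d(1,1,2)$.
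* **(5).** Take $\{0,1\}$ with $xy=y$ and $d(x,y,z)=z$. Here $\sim$ is the full relation.
* **(6).** Take $\{0,1\}$ with $xy=y$ and $d(x,y,z)=x$. ∎

**Remark.** An SMB algebra is *regular* [1, Definition 18] if

* (i) $d(a,b,c)$ always lies in the block of $(ab)c$;
* (ii) $ab=b$ whenever $ab$ lies in the block of $b$;
* (iii) $d(x,y,z)\approx d((yz)x,(xz)y,(xy)z)$;
* (iv) $(xy)y\approx xy$.

Condition (iii) implies (i), since the three arguments on its right side lie in one block and blocks are subalgebras. Condition (iv) implies (ii), since $(ab)b=b$ when $ab$ and $b$ lie in one block. So adding (iii) and (iv) to Proposition 2 gives a base of seven identities for regular SMB algebras, in place of the twelve axioms of [1, Proposition 23].

## 4. The same proof for Mal'tsev products

Let $\mathcal V$ and $\mathcal W$ be varieties of the same type without constants, with $\mathcal W$ idempotent. The *Mal'tsev product* $\mathcal V\circ\mathcal W$ consists of the algebras having a congruence whose quotient lies in $\mathcal W$ and whose blocks lie in $\mathcal V$. The blocks are subalgebras because the quotient is idempotent.

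Suppose that there are binary terms $f,g$ with
$$\mathcal V\models f(x,y)\approx x,\qquad \mathcal V\models g(x,y)\approx y,\qquad \mathcal W\models f(x,y)\approx g(x,y).$$
Penza and Romanowska [4, Theorem 3.3] proved that $\mathcal V\circ\mathcal W$ is then a variety. The class $\mathcal S$ is the following case: $f=yx$ and $g=xy$; $\mathcal V$ says that $xy\approx y$ and $d$ is Mal'cev; and $\mathcal W$ says that $\wedge$ is a semilattice operation and $d$ is idempotent.

Our method proves their theorem in full. In this section, let $a\sim b$ mean that $f(a,b)=a$ and $g(a,b)=b$. Again, a law $s\sim t$ is a pair of identities. Following [4], define terms $r^n_i(x_1,\dots,x_n)$ by
$$r^1_1=x_1,\qquad r^{n+1}_i=f(r^n_i,x_{n+1})\quad(i\le n),\qquad r^{n+1}_{n+1}=g(r^n_1,x_{n+1}).$$
For fixed $n$, these terms are all equal in $\mathcal W$. On any set where $f$ and $g$ are the first and second projections, $r^n_i$ is the $i$th projection.

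**Theorem 3.** *Let $\Sigma_{\mathcal V}$ and $\Sigma_{\mathcal W}$ be bases of $\mathcal V$ and $\mathcal W$. Under the hypotheses above, $\mathcal V\circ\mathcal W$ is defined by the following identities:*

* (a) $x\sim x$, $\quad g(x,y)\sim f(x,y)$, $\quad f(f(x,y),f(y,z))\sim g(g(x,y),g(y,z))$;
* (b) $\omega(f(x_1,y_1),\dots,f(x_k,y_k))\sim\omega(g(x_1,y_1),\dots,g(x_k,y_k))$, *for each basic operation $\omega$, where $k$ is its arity;*
* (c) $s\sim t$, *for each $s\approx t$ in $\Sigma_{\mathcal W}$;*
* (d) $s(r^n_1,\dots,r^n_n)\approx t(r^n_1,\dots,r^n_n)$, *for each $n$-variable identity $s\approx t$ in $\Sigma_{\mathcal V}$.*

*This base is finite if the type, $\Sigma_{\mathcal V}$ and $\Sigma_{\mathcal W}$ are finite.*

**Proof.** Let $\mathbf A\in\mathcal V\circ\mathcal W$. The two sides of each law in (a)–(c) are equal in $\mathcal W$. Their values therefore lie in one block, where $f$ and $g$ are the projections, so (a)–(c) hold. Likewise the values of $r^n_1,\dots,r^n_n$ lie in one block, so (d) holds.

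Conversely, let $\mathbf A$ satisfy (a)–(d). The first law in (a) is reflexivity. If $a\sim b$, the second reads $b\sim a$. If $a\sim b$ and $b\sim c$, the third reads $a\sim c$. If $a_i\sim b_i$ for all $i$, then (b) reads $\omega(a_1,\dots,a_k)\sim\omega(b_1,\dots,b_k)$. So $\sim$ is a congruence, and $\mathbf A/{\sim}\in\mathcal W$ by (c). On each block, $r^n_i$ is the $i$th projection, so each block lies in $\mathcal V$ by (d). ∎

## References

Statement numbers refer to the arXiv versions.

[1] P. Đapić, P. Marković, R. McKenzie and A. Prokić, *SMB algebras I: On the variety of SMB algebras*, arXiv:2208.07557 (2022).

[2] P. Marković, M. Maróti, R. McKenzie and A. Prokić, *SMB algebras II: On the Constraint Satisfaction Problem over semilattices of Mal'cev blocks*, arXiv:2604.05161 (2026).

[3] C. Bergman, T. Penza and A. B. Romanowska, *Semilattice sums of algebras and Mal'tsev products of varieties*, Algebra Universalis 81 (2020); arXiv:2603.29747.

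[4] T. Penza and A. B. Romanowska, *Mal'tsev products of varieties, I*, Algebra Universalis 82 (2021); arXiv:2404.08841.
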